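\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cK}{{\cal K}}

\begin{document}

\title{Domain wall quarks for hadronic matrix elements:\\
the limits of a finite fifth dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The approach of domain wall quarks to exact chiral symmetry is studied in
ensembles without a spectral gap. On a fixed lattice, every action with $L_s$
layers that reproduces the index of smooth gauge fields has a mean
Ginsparg-Wilson defect of at least $c\exp(-2\pi\sqrt{L_s})$. Exponential
convergence is therefore impossible. For local actions a volume-independent
bound is given in terms of the probability of topology change. Explicit graded
weights attain $C\sqrt{L_s}\exp(-\pi\sqrt{L_s})$, to be compared with the
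power laws of the Shamir and M\"obius actions; this order is optimal for a
given kernel. Consequences for the residual mass and for the correlators
entering $B_K$ and $K\to\pi\pi$ are derived.
\end{abstract}

\section{Introduction}

Lattice calculations of $B_K$ and $K\to\pi\pi$ rely on chiral symmetry to
control operator mixing. In his review of hadronic matrix elements,
Soni~\cite{soni} advocated domain wall quarks (DWQ)~\cite{dwq} for this reason,
reporting that a fifth dimension of $L_s=10$--20 sites might be enough. DWQ
have since become a standard tool.~\cite{review} We take up the question left
by that recommendation: how much chiral symmetry can $L_s$ layers provide, if
one is free to choose the action?

The answer is root-exponential. Take a lattice large enough to hold an
instanton, at any gauge coupling. Among actions that reproduce the index of
smooth fields, the smallest mean defect $\cE_1$, defined in Eq.~(\ref{Ep}),
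obeys
\begin{equation}
c\,e^{-2\pi\sqrt{L_s}}\;\le\;\inf\cE_1\;\le\;C\sqrt{L_s}\,e^{-\pi\sqrt{L_s}}
\label{main}
\end{equation}
for large even $L_s$. The work is analytic and gives no new numerical value
for a matrix element. From here on $L=L_s$, the lattice spacing is one, and
$c,C$ are positive constants independent of $L$.

\section{Residual chiral symmetry breaking}

Consider SU($N$), $N\ge2$, on a periodic lattice of $V$ sites, and let
$d=4NV$. The Wilson matrix $D_W$ includes a mass $-M$ with $0<M<2$, so that
$H_W=\gamma_5D_W$ has norm at most $8-M$. Write the massless effective
four-dimensional operator as $D=\frac12(1+\gamma_5S)$. The defect in the
Ginsparg-Wilson (GW) relation is~\cite{mobius}
\[
\gamma_5D+D\gamma_5-2D\gamma_5D=2\gamma_5\Delta,\qquad
\Delta=\tfrac14(1-S^2).
\]
The overlap operator has $S=\sgn H_W$ and $\Delta=0$.~\cite{gw} The
topological charge is $Q=\Tr\gamma_5D=\frac12\Tr S$. When $S^2=1$ it is an
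integer and
\begin{equation}
\det S=(-1)^Q. \label{parity}
\end{equation}
Ensemble averages are $\langle\cdot\rangle=\int dU\,w[U]\,(\cdot)$, with $dU$
the normalized Haar measure. We use the trace norm $\|\cdot\|_1$ and the
moments
\begin{equation}
\cE_p=d^{-1}\langle\Tr|\Delta|^p\rangle,\qquad p\ge1. \label{Ep}
\end{equation}
Section~8 relates $\cE_1$ to the residual mass.

Table~\ref{tab} summarizes the situation. Kikukawa~\cite{kiku} proved
exponential suppression for sufficiently smooth gauge fields. In actual
ensembles $H_W$ has near-zero modes; Golterman, Shamir and Svetitsky and the
RBC and UKQCD groups~\cite{loc} showed how these produce a $1/L$ term for the
Shamir action. Brower, Neff and Orginos~\cite{mobius} argued for $1/L^2$ with
a tuned M\"obius action. Chiu's Zolotarev weights are optimal on a prescribed
spectral interval, and the exponential bound of Chen and Chiu~\cite{chiu}
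requires that no eigenvalue fall outside it. The weights have recently also
been optimized by machine learning.~\cite{ml}

All of these results concern particular families of actions. Horv\'ath's
theorem~\cite{horvath} is general, but it only excludes exact ultralocal GW
operators. We know of no earlier bound on the rate that applies to all
five-dimensional actions.

\begin{table}[tbh]
\caption{Dependence of chiral symmetry breaking on the number of layers.
\label{tab}}
\begin{center}
\begin{tabular}{|l|c|l|}
\hline
Action & Breaking & Status \\
\hline
Shamir & $1/L$ & model and simulations~\cite{loc} \\
Tuned M\"obius & $1/L^2$ & scaling argument~\cite{mobius} \\
Zolotarev & $e^{-cL}$ & requires a spectral gap~\cite{chiu} \\
Graded weights & $\le C\sqrt L\,e^{-\pi\sqrt L}$ & Theorem 3 \\
Any function of the kernel & $\ge c\sqrt L\,e^{-\pi\sqrt L}$ & Theorem 4 \\
Any action & $\ge c\,e^{-2\pi\sqrt L}$ & Theorem 1 \\
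\hline
\end{tabular}
\end{center}
\end{table}

\section{Actions with $L$ layers}

By an action with $L$ layers we mean any operator of the form
\begin{equation}
D={\cal A}-{\cal B}{\cal M}^{-1}{\cal C},\qquad
\begin{pmatrix}{\cal M}&{\cal C}\\ {\cal B}&{\cal A}\end{pmatrix}
=\cK_0+\cK_1\,(1_L\otimes D_W[U])\,\cK_2 . \label{class}
\end{equation}
The $\cK_i$ are arbitrary matrices, of any size, that do not depend on $U$,
and $\det{\cal M}$ is not identically zero. In effect, $L$ counts the
applications of $D_W$ in the five-dimensional matrix.

For the M\"obius matrix ${\cal D}(m)$ one has
$D={\cal P}^\dagger{\cal D}(1)^{-1}{\cal D}(0){\cal P}$, where ${\cal P}$
places a four-dimensional field on the walls.~\cite{mobius} This is
Eq.~(\ref{class}) with ${\cal M}={\cal D}(1)$,
${\cal C}={\cal D}(0){\cal P}$, ${\cal B}=-{\cal P}^\dagger$ and
${\cal A}=0$. All choices of the coefficients $b_s,c_s$, real or complex, are
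thus included. So are layer-dependent wall heights, arbitrary couplings
between layers, and partial or continued fraction representations of the
overlap operator.

Let $g(t)={\rm diag}(z,z^{-1},1,\dots,1)$ with $z=e^{it}$. A {\it link
circle} is a family of gauge fields in which one link equals $Ag(t)B$, with
$A,B\in{\rm SU}(N)$, and all other links are fixed.

\medskip\noindent{\bf Lemma 1.} {\it For fixed matrices $Y_1,Y_2$, the function
$\det(Y_1D+Y_2)$ is rational in $z$, of degree at most $8L$, on every link
circle on which $\det{\cal M}\not\equiv0$.}

\medskip\noindent{\it Proof.} On the circle $D_W=W_0+zW_++z^{-1}W_-$. The
forward and the backward hop each contribute to $W_+$ a spin projector of rank
two times a color matrix of rank one. Hence $W_+$ has rank at most 4, and so
does $W_-$. Now
\[
\det(Y_1D+Y_2)=\det\begin{pmatrix}{\cal M}&{\cal C}\\
Y_1{\cal B}&Y_1{\cal A}+Y_2\end{pmatrix}\Big/\det{\cal M}.
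\]
In both matrices the coefficients of $z$ and $z^{-1}$ have rank at most $4L$.
Both determinants therefore contain only the powers $z^{-4L},\dots,z^{4L}$.
\hfill$\square$

\medskip
The lower bounds of Sections 5 and 6 use nothing else about the form of the
action. Clover terms, or polynomial smearing of fixed range, only multiply the
degree by a constant.

We shall also need Hurwitz's Euler angles.~\cite{hurwitz} There are fixed
one-parameter subgroups $g_1,\dots,g_k$, each conjugate to $g$, such that Haar
measure on SU($N$) is at most $C_N$ times the distribution of
$g_1(t_1)\cdots g_k(t_k)$ with independent uniform angles.

\section{Rational functions that change sign}

Root-exponential rates in rational approximation go back to
Newman.~\cite{newman} Vyacheslavov~\cite{vya} proved that, for $1\le p<\infty$
and rational $r$ of degree at most $n$,
\begin{equation}
\inf_r\int_{-1}^1|r(x)-\sgn x|^p\,dx\;\asymp\;\sqrt n\,e^{-\pi\sqrt{pn}}.
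\label{vya}
\end{equation}
For a general action we know neither where the sign changes occur nor how many
there are. The following version of Newman's estimate needs no such
information.

\medskip\noindent{\bf Lemma 2.} {\it Let $\Phi$ be rational of degree at most
$n$, and $u(t)=\ln|\Phi(e^{it})|$. Let $f$ be the smaller of the fractions of
the circle on which $u>0$ and $u<0$. For every $p>0$,}
\[
I\equiv\int_0^{2\pi}\frac{dt}{2\pi}\,e^{-p|u|}\;\ge\;\frac{2f}{\pi}\,
e^{-\pi\sqrt{pn/2}}.
\]

\noindent{\it Proof.} We may assume $f>0$, so that $u$ has finitely many
zeros. Replacing $\Phi(z)$ by $\Phi(\rho z)$ and letting $\rho\uparrow1$ at the
end, we may also assume that $\Phi$ has no zero or pole on the circle. We bound
\[
X=\int_{u(t)>0}dt\int_{u(t')<0}dt'\;\frac{u(t)-u(t')}{|e^{it}-e^{it'}|^2}
\]
from both sides.

The operation $u\mapsto{\rm PV}\!\int dt'\,[u(t)-u(t')]/|e^{it}-e^{it'}|^2$
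multiplies $e^{ikt}$ by $\pi|k|$. It therefore sends $\ln|e^{it}-\zeta|$ to
$\frac\pi2(1-P_\zeta)$. Here $P_\zeta=|1-|\zeta|^2|/|e^{it}-\zeta|^2$ is
positive with mean one, and we set $P_\infty=1$. It sends $u$ to
$\frac\pi2\sum_j(P_{\zeta'_j}-P_{\zeta_j})$, where $\zeta_j$ are the zeros and
$\zeta_j'$ the poles of $\Phi$ on the Riemann sphere. Integrate this over
$\{u>0\}$. The part with $u(t')>0$ cancels by antisymmetry, and we obtain
\begin{equation}
X\le\pi^2n. \label{Xup}
\end{equation}

For disjoint sets put $J(A,B)=\int_A\int_B|e^{it}-e^{it'}|^{-2}dt\,dt'$.
Slicing $u$ into levels gives
\[
X=\int_0^\infty d\sigma\,\big[J(\{u>\sigma\},\{u<0\})+
J(\{u<-\sigma\},\{u>0\})\big].
\]
The rearrangement inequality on the circle~\cite{rearr} states that, for a
bounded kernel decreasing with distance, the double integral over two sets of
given lengths is largest for concentric arcs. Apply it to $A$ and the
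complement of $B$, with our kernel truncated, and then remove the truncation.
It follows that $J(A,B)$ is at least its value for two arcs with antipodal
centers. Integrating over such arcs,
\[
J(A,B)\ge2\ln\frac{\sin(|B|/2+\tau/4)}{\sin(\tau/4)},\qquad
\tau=2\pi-|A|-|B|.
\]

Take $A=\{u>\sigma\}$ and $B=\{u<0\}$. Since $2\pi f\le|B|\le2\pi(1-f)$ and
$\tau\le2\pi-|B|$, the angle $|B|/2+\tau/4$ lies in $[\pi f,\pi-\pi f/2]$. Its
sine is thus at least $f$. Also
$\tau=|\{0<u\le\sigma\}|\le2\pi Ie^{p\sigma}$. Hence $J\ge2(\Lambda-p\sigma)$
with $\Lambda=\ln(2f/\pi I)$, and the same holds for the second term in $X$.
If $\Lambda\le0$ we are done. Otherwise integration over
$0<\sigma<\Lambda/p$ gives $X\ge2\Lambda^2/p$, and Eq.~(\ref{Xup}) gives
$\Lambda\le\pi\sqrt{pn/2}$. \hfill$\square$

\section{Exponential convergence in $L_s$?}

It is well known that topology change is accompanied by zero modes of
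$H_W$.~\cite{loc} The resulting obstruction does not depend on any kernel. By
Eq.~(\ref{parity}), $\det S$ must approximate a function that jumps between
$+1$ and $-1$, and Lemma 1 limits how well it can do so. Let $q_\pm$ be the
Haar measure of the set of gauge fields with $\pm{\rm Re}\det S>0$.

\medskip\noindent{\bf Theorem 1.} {\it For every action with $L$ layers and
every $p>0$,
\begin{equation}
\int dU\,\|\Delta\|_1^p\;\ge\;c\,\frac{q_+q_-}{V}\,e^{-2\pi\sqrt{pL}},
\label{thm1}
\end{equation}
where $c$ depends only on $N$ and $p$.}

\medskip\noindent{\it Proof.} Put $F=\det S$, $\Phi=(1+F)/(1-F)$ and
$u=\ln|\Phi|$. Then $u$ has the sign of ${\rm Re}\,F$. The larger of
$|1\pm F|$ is at least one, so $e^{-|u|}\le|1-F^2|$. Using
$F^2=\det(1-4\Delta)$,
\begin{equation}
e^{-|u|}\le\min\big(1,\,e^{4\|\Delta\|_1}-1\big)\le6\|\Delta\|_1. \label{udel}
\end{equation}

Assume $q_+q_->0$. Then ${\rm Re}\,F$ is a nonzero rational function of the
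links and vanishes only on a null set. Two independent Haar-distributed fields
give it opposite signs with probability $2q_+q_-$. Pass from one field to the
other by replacing the $4V$ links in turn. For some link $\ell$, multiplying
$U_\ell$ by a Haar-random matrix must flip the sign with probability at least
$q_+q_-/2V$.

Now decompose that matrix into Euler angles and apply the factors in turn.
Every intermediate field is Haar distributed. So for some $j$ the move
$U_\ell\to g_j(t)U_\ell$, with $t$ uniform, flips the sign with probability at
least $c\,q_+q_-/V$. This probability equals $\int dU\,2f(1-f)$, where $f[U]$
is the fraction in Lemma 2 for the link circle through $U$. Hence
$\int dU f\ge c\,q_+q_-/V$.

By Lemma 1, Lemma 2 applies with $n=8L$ on almost every such circle. Together
with Eq.~(\ref{udel}) it gives
\[
\int\frac{dt}{2\pi}\,\|\Delta\|_1^p\ge 6^{-p}\,\frac{2f}{\pi}\,
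e^{-2\pi\sqrt{pL}}.
\]
Averaging over $U$ and using the invariance of Haar measure proves
Eq.~(\ref{thm1}). \hfill$\square$

\medskip
On a sufficiently large lattice there are smooth fields of overlap index 0 and
1.~\cite{adams} We say that a family of actions {\it reproduces the index} if
$S$ is Hermitian and $\|S-\sgn H_W\|<1$ on fixed neighborhoods of two such
fields. The segment from $S$ to $\sgn H_W$ then consists of invertible
Hermitian matrices. So $\det S$ has the sign (\ref{parity}) on these
neighborhoods, and $q_\pm$ are bounded below independently of $L$. Any other GW
operator with the correct index can replace the overlap operator here.

For the Wilson, Iwasaki or DBW2 gauge action at any coupling, $w$ is bounded
below. Since $\|\Delta\|_1^p\le d^{p-1}\Tr|\Delta|^p$, we get
\begin{equation}
\cE_p\ge c\,e^{-2\pi\sqrt{pL}}. \label{low}
\end{equation}
This remains true with sea quarks of fixed mass $0<m<1$ and $\|S\|\le1$. Indeed
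the singular values of $D(m)=m+(1-m)D$ then lie in $[m,1]$, so the quark
determinant is bounded above and below uniformly in $L$.

One may try to suppress the transitions with a factor $\det H_W^2$ in
$w$.~\cite{gap} This only changes the constant in the exponent. Suppose that
$\int dU\,w^{-s}<\infty$ for some $s>0$, and put $\theta=s/(1+s)$. H\"older's
inequality gives
$\int dU\|\Delta\|_1^{p\theta}\le C\langle\|\Delta\|_1^p\rangle^\theta$, and
Theorem 1 yields
\[
\cE_p\ge c\exp\big[-2\pi\sqrt{p(1+1/s)L}\,\big].
\]
For the factor $\det H_W^2$ any $s<1/16$ is allowed, by Eq.~(\ref{negmom})
below. The statement refers to the full measure, summed over topological
sectors.

\section{Large volumes}

The constant in Eq.~(\ref{low}) deteriorates with the volume. For a local
action this can be avoided, by expressing the bound through the probability
that a local update changes $Q$.

In this section $S$ is Hermitian and translation covariant, with
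$\|S\|\le2$. The ensemble is translation invariant, and $w$ varies by at most a
factor $\kappa$ on each link circle. For the quenched Wilson action one may
take $\kappa=e^{12\beta}$ in any volume.

Draw $U$ from the ensemble and replace one link $U_\ell$ by $g(t)U_\ell$, with
$t$ uniform. Primes refer to the new field, and $\delta S=S'-S$. Let $\varphi$
be the probability that $Q'-Q$ is at distance at least $1/3$ from the even
integers; a change of charge by one unit is such an event. Let $\Pi$, of rank
$d_\Pi$, project on the sites within distance $R$ of the link. The effect of
the update outside this ball is measured by
\[
\eta=\|(1-\Pi)\,\delta S\|_1+\|(1-\Pi)(\Delta'-\Delta)\|_1 .
\]

\noindent{\bf Theorem 2.} {\it There is an absolute constant $c$ such that,
for all $L$, $V$ and $R$,}
\begin{equation}
\kappa\,d_\Pi^2\,\cE_2+\langle\eta^2\rangle\;\ge\;c\,\kappa^{-1}\varphi\,
e^{-2\pi\sqrt{2L}}. \label{thm2}
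\end{equation}

\noindent{\it Proof.} Distant defects spoil $\det S$, so we use a relative
determinant, in the spirit of the index of a pair of projections.~\cite{ass}
Put
\[
F=\det(1+S\,\delta S)=\det(1+\delta S\,S),\qquad
v=\|\Delta\,\delta S\|_1+\|\Delta'-\Delta\|_1 .
\]
The two matrices are adjoints of each other, so $F$ is real. We first show that
\begin{equation}
\big|F-e^{-i\pi(Q'-Q)}\big|\le e^{Cv}-1. \label{rel}
\end{equation}

The function $\psi(x)=ie^{-i\pi x/2}$ equals $x$ at $x=\pm1$. Thus
$\psi(x)=x+\frac14(1-x^2)h(x)$ with $h$ entire. The matrices $W=\psi(S)$ and
$W'=\psi(S')$ are unitary, $\det(W'W^{-1})=e^{-i\pi(Q'-Q)}$, and
\[
W'-W=\delta S+(\Delta'-\Delta)h(S')+\Delta\,[h(S')-h(S)].
\]
Because $\Delta$ commutes with $S$, we have
$\Delta(S'^k-S^k)=\sum_{j<k}S^j\Delta\,\delta S\,S'^{k-1-j}$. Summing the power
series of $h$ gives $\|W'-W-\delta S\|_1\le Cv$. Moreover
$W^{-1}=S+\Delta\,h(S)^\dagger$ and
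$\|\delta S\,\Delta\|_1=\|\Delta\,\delta S\|_1$. Therefore
$\|W'W^{-1}-(1+\delta S\,S)\|_1\le Cv$. Equation~(\ref{rel}) follows from
unitarity and $|\det(1+Y)-1|\le e^{\|Y\|_1}-1$.

Next fix $U$ and vary $t$. Choose an absolute constant $v_0$ such that the
right side of Eq.~(\ref{rel}) is at most $1/5$ for $v\le v_0$, and call $t$
{\it good} if $v\le v_0$. At good points $e^{-i\pi(Q'-Q)}$ is within $2/5$ of
$\sgn F$. At two good points with the same sign of $F$, the values of
$e^{i\pi Q'}$ are then less than one apart. Their charges therefore differ from
each other by an even integer up to an error smaller than $1/3$.

Let $\varphi_0$ be the probability that this last property fails for two
independent uniform points of the circle. Let $f$ be the fraction in Lemma 2
for $\Phi=(1+F)/(1-F)$. We have shown that
\[
\varphi_0\le2f+2\,{\rm Prob}(v>v_0)\le2f+2v_0^{-2}\int\frac{dt}{2\pi}\,v^2 .
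\]
At good points $e^{-|u|}\le|1-|F||\le Cv$, and elsewhere
$e^{-|u|}\le1\le v/v_0$. Lemmas 1 and 2, with $p=2$, thus give
$f\le Ce^{2\pi\sqrt{2L}}\int dt\,v^2$. Since
$\varphi\le\kappa\langle\varphi_0\rangle$, averaging over $U$ yields
\[
\langle v^2\rangle\ge c\,\kappa^{-1}\varphi\,e^{-2\pi\sqrt{2L}}.
\]

Finally, inserting $1=\Pi+(1-\Pi)$ in $v$ gives
$v\le5\|\Pi\Delta\|_1+\|\Pi\Delta'\|_1+\eta$. By the Schwarz inequality and
translation invariance,
\[
\langle\|\Pi\Delta\|_1^2\rangle\le d_\Pi\langle\Tr\Pi\Delta^2\rangle
=d_\Pi^2\,\cE_2 .
\]
The distribution of the updated field is at most $\kappa$ times that of $U$, so
the same bound holds for $\Delta'$ with an extra factor $\kappa$. This proves
Eq.~(\ref{thm2}). \hfill$\square$

\medskip
Suppose now that the action is exponentially local on average,
$\langle\eta^2\rangle\le Ce^{-R/\xi}$, and that $\varphi$ stays away from zero,
both uniformly in $L$ and $V$. Taking $R$ to be a large multiple of $\sqrt L$
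gives
\[
\cE_1\ge\cE_2\ge c\,L^{-4}e^{-2\pi\sqrt{2L}}
\]
in every volume. These two properties are inputs; we do not prove them for a
particular action. Equation~(\ref{thm2}) itself assumes neither. It shows that
exponentially good chiral symmetry must be paid for by giving up locality or
local topology change.

\section{Graded weights}

Zolotarev weights make the error uniform on an interval. For the average it is
better to allow a larger error at small eigenvalues, since there are few of
them. The required nodes were found by Ganelius.~\cite{gan} For every $\nu>0$
and every $n$ there are $a_1,\dots,a_n\in(0,1]$ with
\begin{equation}
\max_{0\le y\le1}\;y^\nu\prod_{k=1}^n\left|\frac{y-a_k}{y+a_k}\right|
\le C_\nu\,e^{-\pi\sqrt{\nu n}}. \label{gan}
\end{equation}
In the explicit form of Jang and Haber,~\cite{gan}
\[
a_k=\exp\big[-\pi(\sqrt{n_0}-\sqrt{k-1})/\sqrt\nu\,\big],\qquad
k\le n_0=n-\big\lceil\tfrac\pi4\sqrt{\nu n}\,\big\rceil ,
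\]
and the remaining nodes lie close to one.

Take $L=2n$ and the Bori\c{c}i-Chiu action~\cite{mobius,chiu} with
\[
b_k=c_k=b_{L+1-k}=c_{L+1-k}=\frac1{8a_k},\qquad k=1,\dots,n .
\]
We allow a shift $D_W\to D_W-E\gamma_5$ with $|E|\le M$. The kernel is then
$H=H_W-E$, with $\|H\|\le8$. The standard transfer matrix formula gives
\[
S=\sgn H\;\frac{1-T}{1+T},\qquad\Delta=\frac{T}{(1+T)^2},\qquad
T=\prod_{k=1}^n\left(\frac{8a_k-|H|}{8a_k+|H|}\right)^2 .
\]
Pairing the weights makes $T\ge0$, so $\|S\|\le1$ and $\Delta\ge0$. Choose
$\nu=s/2p$ with $0<s\le1$, and raise Eq.~(\ref{gan}) to the power $2p$. On an
eigenvector of $H$ with eigenvalue $x$,
\begin{equation}
\Delta^p\le\min\big(1,\;C\,|x|^{-s}e^{-\pi\sqrt{spL}}\big). \label{point}
\end{equation}
In particular the action reproduces the index for small $E$ and large $L$. Let
${\cal N}_E(\epsilon)$ be the mean fraction of eigenvalues of $H_W$ in
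$[E-\epsilon,E+\epsilon]$.

\medskip\noindent{\bf Theorem 3.} {\it {\rm(a)} Take $s=1$. If
${\cal N}_E(\epsilon)\le\varrho\,\epsilon$ for all $\epsilon>0$, then for all
even $L$
\[
\cE_p\le C_p\,\varrho\,\sqrt L\,e^{-\pi\sqrt{pL}},
\]
where $C_p$ depends only on $p$. For any given lattice and ensemble, the
condition holds for all $E$ outside a set of length $4/\varrho$.

{\rm(b)} Take $E=0$ and $s<1/8$. On any fixed lattice with bounded $w$,
$\cE_p\le Ce^{-\pi\sqrt{spL}}$.}

\medskip\noindent{\it Proof.} (a) Put $\epsilon_L=Ce^{-\pi\sqrt{pL}}$.
Equation~(\ref{point}) and an integration by parts give
\[
\cE_p\le\int\min(1,\epsilon_L/\epsilon)\,d{\cal N}_E(\epsilon)
\le\varrho\,\epsilon_L\,\big[1+\ln_+(8/\epsilon_L)\big],
\]
which is the stated bound. The Hardy-Littlewood inequality says that the
maximal function of a probability measure on the line exceeds $\lambda$ on a
set of length at most $2/\lambda$. Applying it to the mean eigenvalue
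distribution, with $\lambda=\varrho/2$, gives the second statement.

(b) The smallest eigenvalue of $|H_W|$ is at least $8^{1-d}|\det H_W|$. By
Eq.~(\ref{point}) it is enough to show that
\begin{equation}
\int dU\,|\det H_W|^{-s}<\infty\qquad{\rm for}\ s<1/8. \label{negmom}
\end{equation}
Write all links in Euler angles. Then $\det H_W$ is a trigonometric polynomial
of degree at most 4 in each angle, by the rank count in Lemma 1. It is not
identically zero, since the free $H_W$ is invertible. As a function of one
angle its modulus is $|A|\prod_j|z-z_j|$, with at most eight factors, where $A$
is the leading coefficient. H\"older's inequality gives
$\int dt\,|\det H_W|^{-s}\le C_s|A|^{-s}$ for $8s<1$. But $A$ is a nonzero
trigonometric polynomial of the same kind in the remaining angles, and
Eq.~(\ref{negmom}) follows by induction. \hfill$\square$

\medskip
The constant in (a) does not involve the volume. At $E=0$ its hypothesis is a
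bounded density of near-zero modes, as is assumed in deriving the $1/L$ law.

The shift removes that hypothesis, and can be as small as we please at the cost
of a larger $\varrho$. It is odd under parity. However, the $L\to\infty$
operator is the usual overlap operator on every field for which $H_W$ has no
eigenvalue in $[-|E|,|E|]$. Part (b) needs neither the shift nor a hypothesis
on the density.

For comparison, the Zolotarev error on $\epsilon\le|x|\le8$ is roughly
$\exp[-\pi^2L/(2\ln(1/\epsilon))]$. Balancing it against the fraction
$\varrho\epsilon$ of uncovered modes gives only $\exp(-\pi\sqrt{L/2})$. No
choice of weights improves on the order in (a):

\medskip\noindent{\bf Theorem 4.} {\it Fix a lattice carrying two fields of
different overlap index, and let $w$ be bounded below. There is a
$\lambda_0>0$ with the following property. If $|E|\le\lambda_0$ and
$S=r(H_W-E)$, where $r$ is a real rational function of degree at most $L$ with
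$xr(x)\ge0$, then $\cE_p\ge c\sqrt L\,e^{-\pi\sqrt{pL}}$.}

\medskip\noindent{\it Proof.} Write the two fields as $U_0$ and $e^ZU_0$, link
by link, with $Z$ in the Lie algebra. Choose $\lambda_0$ and a connected
neighborhood $O$ of $U_0$ such that $|H_W|\ge2\lambda_0$ on $O$ and on $e^ZO$.

For $U\in O$, the number of negative eigenvalues differs at the two ends of the
path $e^{tZ}U$, $0\le t\le1$. Some ordered eigenvalue therefore traverses
$[-2\lambda_0,2\lambda_0]$. It is uniformly Lipschitz in $t$, so it spends a
time at least $c|B|$ in every Borel subset $B$ of that interval. Integrate over
$U\in O$ and use the invariance of Haar measure. The mean eigenvalue
distribution is then at least $c\,dx$ on the interval.

Since $xr(x)\ge0$ implies $|1-r^2|\ge|r-\sgn x|$, we find
\[
\cE_p\ge c\int_{-\lambda_0}^{\lambda_0}|r(x)-\sgn x|^p\,dx .
\]
Rescale $x$ and apply Eq.~(\ref{vya}). \hfill$\square$

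\medskip
The same proof applies to any Hermitian kernel that is smooth in the links and
distinguishes the two fields, including the Shamir kernel. Theorems 1 and 3(a)
together give Eq.~(\ref{main}).

\section{$m_{\rm res}$, $B_K$ and $K\to\pi\pi$}

Following Brower, Neff and Orginos,~\cite{mobius} define the residual mass at
quark mass $0<m<1$ by
\[
m_{\rm res}=\frac{\langle\Tr\,\Delta\,D(m)^{-1}D(m)^{-1\dagger}\rangle}
{\langle\Tr D(m)^{-1}D(m)^{-1\dagger}\rangle}.
\]
If $S$ is Hermitian and $\|S\|\le1$, then $\Delta\ge0$ and
$1\le D(m)^{-1}D(m)^{-1\dagger}\le m^{-2}$. Hence
\[
m^2\cE_1\le m_{\rm res}\le m^{-2}\cE_1 .
\]
At fixed quark mass, both bounds in Eq.~(\ref{main}) therefore hold for the
residual mass of such actions. If $\Delta$ takes both signs, $m_{\rm res}$ may
be tuned to zero by cancellation, but the moments $\cE_p$ remain subject to
Eq.~(\ref{low}).

The upper bound carries over to weak matrix elements. Use the graded action for
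the valence quarks on a translation invariant ensemble. The quark propagator is
$G=[D(m)^{-1}-1]/(1-m)$, with $\|G\|\le1/m$. Let $G_\infty$ and $D_\infty$
belong to the exactly chiral theory with $S_\infty=\sgn H$. Then
\[
G-G_\infty=-\tfrac12D(m)^{-1}\gamma_5(S-S_\infty)D_\infty(m)^{-1},\qquad
|S-S_\infty|\le4\Delta ,
\]
so that $\|G-G_\infty\|_1\le2m^{-2}\Tr\Delta$. Every matrix $Y$ satisfies
$\sum_x\|Y(x,x+y)\|\le\|Y\|_1$ at fixed $y$. Translation invariance thus gives,
for all $x$ and $y$,
\[
\big\langle\|G(x,y)-G_\infty(x,y)\|\big\rangle\le8N\,m^{-2}\,\cE_1 .
\]
Replace the propagators in a Wick contraction one at a time. Under the
condition of Theorem 3(a), a contraction of $k$ propagators at fixed positions
differs from its exactly chiral value by at most
\[
C\,\varrho\,m^{-k-1}\sqrt L\,e^{-\pi\sqrt L},
\]
with $C$ independent of the volume and of the positions. This covers the
diagrams for $B_K$, $K\to\pi$, $K\to{\rm vac}$ and $K\to\pi\pi$, including
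those with closed quark loops. It bounds the absolute error of the correlators,
and its mass dependence is crude.

Several questions remain. For general actions the coefficient of $\sqrt L$ in
the exponent is only located between $\pi$ and $2\pi$. Constructions that are
not rational in the links, such as explicit projection of low
modes~\cite{eh} or stout smearing, fall outside Eq.~(\ref{class}). Also, $L$ is
not the whole cost: the largest graded weights grow like $e^{C\sqrt L}$, which
will affect the conditioning of the five-dimensional matrix. Simulations are
needed to find how much of the asymptotic gain is available at $L_s=10$--20.

\end{document}
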